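\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Spq}{\mathcal S_{pq}}
\newcommand{\saw}[1]{\left\langle #1\right\rangle}
\newcommand{\nint}[1]{\left\|#1\right\|}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[The $d$--invariants of Brieskorn spheres]{The $d$--invariants of all Brieskorn spheres and their complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the Ozsv\'ath--Szab\'o $d$--invariant of an arbitrary Brieskorn sphere $\Sigma(p,q,r)$ as a maximum of $|k|$ explicit combinations of Dedekind sums, where $kr\equiv1 \bmod pq$. For $k=-1$ this is the formula of Borodzik and N\'emethi for $(+1)$ surgeries on torus knots. We evaluate the maximum by a Euclidean recursion, in time polynomial in $p$ and $\log qr$. Finally, we prove that deciding whether $d(\Sigma(p,q,r))\ge d_0$ is NP--complete. Thus, unless $\mathsf P=\mathsf{NP}$, no closed formula of Borodzik--N\'emethi type covers all Brieskorn spheres.
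\end{abstract}
\maketitle

\section{Introduction}

Let $p,q,r\ge2$ be pairwise coprime, and let $\Sigma(p,q,r)$ be the Brieskorn sphere, oriented as the link of $x^p+y^q+z^r=0$. This article is about its correction term $d(\Sigma(p,q,r))$, defined in \cite{OS}.

By N\'emethi \cite{Nem}, the correction term is determined by the minimum of an explicit function $\tau$. Borodzik and N\'emethi located this minimum for $\Sigma(p,q,pq-1)=-S^3_1(T_{p,q})$, and deduced a closed formula in terms of generalized Dedekind sums \cite[Theorem 1.6]{BN}. Later work treats other families: $r\equiv\pm1\bmod pq$ and some families with $p=2$ (Tweedy \cite{Tw}), and $pq+pr-qr=1$ (Karakurt--\c Savk \cite{KS}, Suzuki \cite{Su}).

For general triples, Can and Karakurt described $\tau$ by a numerical semigroup \cite{CK}, and Lidman and Tweedy proved that $d$ is $pq$--periodic in $r$ \cite{LT}. Seetharaman, Yue and Zhu confined the minimum of $\tau$ to a strip of $pq$ consecutive integers \cite{SYZ}. Recently Harichurn, Khan, N\'emethi and Svoboda classified the spheres $\Sigma(2,q,r)$ with $d=0$, as a step towards determining $d$ for all Brieskorn spheres \cite{HKNS}. We address this last problem.

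\subsection{The formula.}
Set
\[
\alpha=pqr,\qquad N=\alpha-pq-qr-rp,\qquad \delta=(p-1)(q-1)/2 .
\]
For $a\in\{p,q,r\}$ let $\hat a=\alpha/a$, and let $\xi_a\in(0,1)$ be the fraction with denominator $a$ such that $\hat a\xi_a\equiv1/a\bmod 1$. Let $\varepsilon_a(m)$ be $1$ if $a\mid m$ and $0$ otherwise. Using the Dedekind sums recalled in Section~\ref{sec:prelim}, we define for $m\in\Z$
\begin{multline}\label{eq:F}
F(m)=\frac14-\frac{(2m-N-1)^2}{4\alpha}\\
+\sum_{a\in\{p,q,r\}}\Big(s(\hat a,a)+2s\big(\hat a,a\,;\tfrac ma,0\big)
+\big\{\tfrac ma\big\}-\{m\xi_a\}+\frac{\varepsilon_a(m)}2-\frac1{2a}\Big).
\end{multline}
Let $\Spq\ni0$ be the semigroup generated by $p$ and $q$. Let $\chi$ be the $pq$--periodic function on $\Z$ which, for $0\le n<pq$, equals $1$ if $n\in\Spq$ and $n<\delta$, equals $-1$ if $n\notin\Spq$ and $n\ge\delta$, and vanishes otherwise.

\begin{theorem}\label{thm:formula}
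Let $k$ be an integer with $kr\equiv1\bmod pq$. Put $c=\delta-1$ if $k>0$ and $c=0$ if $k<0$, and set $u_t=\lfloor (c+tpq)/|k|\rfloor$. Then
\begin{align*}
d(\Sigma(p,q,r))&=\max_{0\le t<|k|}F\big((\delta-1)r-u_t\big)\\
&=F\big((\delta-1)r\big)+2\max_{0\le t<|k|}\ \sum_{v=1}^{u_t}\chi(\delta-1-vk).
\end{align*}
\end{theorem}

For $r=pq-1$ we take $k=-1$. The only term is then $F((\delta-1)r)$, which is the quantity evaluated in \cite[Theorem 1.6]{BN}. The families of \cite{Tw} with $r\equiv\pm1$ also need one term. If $2r\equiv\pm1\bmod pq$, two terms suffice; for example $d(\Sigma(3,5,7))=\max\{F(21),F(14)\}=2$.

When $|k|$ is large, the maximum can still be found quickly, provided that one of the three multiplicities is small.

\begin{theorem}\label{thm:euclid}
The maximum in the second formula of Theorem~\ref{thm:formula} can be evaluated by a Euclidean recursion in $O((p+\log q)^2\log q)$ arithmetic operations. In particular, $d(\Sigma(p,q,r))$ is computable in time polynomial in $\min\{p,q,r\}$ and $\log pqr$.
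\end{theorem}

\subsection{The complexity of the $d$--invariant.}
One would like to remove the maximum from Theorem~\ref{thm:formula}, as is possible for surgeries on torus knots. Generalized Dedekind sums are computable in polynomial time \cite{Kn}. So are integer parts and modular inverses. Hence any formula like that of \cite{BN} can be evaluated in time polynomial in $\log pqr$. The same holds for a maximum of polynomially many explicit terms of this kind, or for a sum of such terms along a continued fraction. Our main result shows that, unless $\mathsf P=\mathsf{NP}$, none of these can give $d$ in general.

\begin{theorem}\label{thm:hard}
(a) The following problem is NP--complete: given pairwise coprime $p,q,r\ge 2$ and an integer $d_0$, all written in binary, decide whether $d(\Sigma(p,q,r))\ge d_0$.

(b) If the Exponential Time Hypothesis holds, then no algorithm computes $d(\Sigma(p,q,r))$, for $p<q,r$, in time $p^{o(1/\log\log p)}(\log qr)^{O(1)}$.
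\end{theorem}

\begin{remark}
(a) By part (b), the dependence on $p$ in Theorem~\ref{thm:euclid} is optimal up to a factor $\log\log p$ in the exponent, under the stated hypothesis. We have not been able to remove this factor.

(b) Theorem~\ref{thm:hard} concerns the value of $d$. It does not exclude a simple description of the triples with $d=0$, such as the one given in \cite{HKNS} for $p=2$.
\end{remark}

\subsection{The methods and the structure of the article.}
Section~\ref{sec:prelim} recalls the $\tau$ function. In Section~\ref{sec:compact} we give two formulae for it: an exact one, and an approximate one in terms of continued fractions. In Section~\ref{sec:extrema} we combine the strip of \cite{SYZ} with an extension of the monotonicity argument of \cite[Proposition 4.2]{BN}, and obtain Theorem~\ref{thm:formula}. Theorem~\ref{thm:euclid} is proved in Section~\ref{sec:euclid}.

The last two sections prove Theorem~\ref{thm:hard}. The continued fraction of the $q$--fibre carries the unknowns of a satisfiability problem, and the $p$--fibre tests the equations. The $r$--fibre is then determined by the other two, and the main difficulty is to keep it from interfering. Section~\ref{sec:small} provides the tool for this. The idea of encoding equations in a Diophantine approximation problem by coprime moduli is due to Lagarias \cite{La}.

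\section{Preliminary results}\label{sec:prelim}

We write $\{x\}$ for the fractional part of $x$ and $\nint x$ for its distance to $\Z$. The sawtooth function $\saw x$ is $\{x\}-\frac12$ for $x\notin\Z$ and $0$ for $x\in\Z$. The Dedekind sums are
\[
s(b,a\,;x,0)=\sum_{i=0}^{a-1}\saw{\frac ia}\saw{\frac{bi}a+x},\qquad s(b,a)=s(b,a\,;0,0).
\]
We also use the even function
\[
\psi(x)=\{x\}(1-\{x\})=\tfrac14-\nint{x-\tfrac12}^2\ \ge\ \tfrac12\nint x .
\]
All constants implied by $O(\cdot)$ are absolute. Sums over $a$ run over $\{p,q,r\}$.

The Seifert invariants $e_0$ and $0<\omega_a<a$ of $\Sigma=\Sigma(p,q,r)$ satisfy $e_0+\sum_a\omega_a/a=-1/\alpha$. Thus $\xi_a=1-\omega_a/a$ and $\sum_a\xi_a\equiv1/\alpha\bmod1$.

\begin{proposition}[{\cite[Section 11]{Nem}, see \cite[Proposition 2.2]{BN}}]\label{prop:nem}
One has $d(\Sigma)=\kappa-2\min_{m\ge0}\tau(m)$, where
\[
4\kappa=5-\frac{N^2+1}{\alpha}-12\sum_a s(\omega_a,a),\qquad
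\tau(m)=\sum_{j=0}^{m-1}\Delta_j,
\]
and $\Delta_j=1-je_0-\sum_a\lceil j\omega_a/a\rceil$.
\end{proposition}

Equivalently,
\begin{equation}\label{eq:Delta}
\Delta_j=1+\frac j\alpha-\sum_a\{j\xi_a\}.
\end{equation}
We extend $\tau$ to $\Z$ by $\tau(m+1)-\tau(m)=\Delta_m$. Since $\Delta_j\le0$ for $j<0$, the minimum does not change. From $N\xi_a\equiv-1/a$ we get $\{(N-j)\xi_a\}=1-1/a-\{j\xi_a\}$. Hence, as in \cite{CK},
\begin{equation}\label{eq:sym}
\Delta_{N-j}=-\Delta_j,\qquad \tau(N+1-m)=\tau(m).
\end{equation}

Next we fix notation for continued fractions. Let $\xi=[0;e_1,\dots,e_l]$, with $e_l\ge2$, have denominator $a$; then $l=O(\log a)$. For $\ell=(h,g)\in\Z^2$ put $h(\ell)=h$ and $\theta_\xi(\ell)=h\xi-g$. The \emph{convergents} of $\xi$ are the vectors $\ell_0,\dots,\ell_l$, where
\[
\ell_{-1}=(0,1),\qquad \ell_0=(1,0),\qquad \ell_i=e_i\ell_{i-1}+\ell_{i-2}.
\]
The numbers $h_i=h(\ell_i)$ are nondecreasing. The numbers $\theta_i=\theta_\xi(\ell_i)$ alternate in sign and strictly decrease in absolute value, with $\theta_0>0$, $|\theta_{l-1}|=1/a$ and $\theta_l=0$. For $0\le i<l$,
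\begin{equation}\label{eq:cf}
\frac1{h_i|\theta_i|}=e_{i+1}+\frac{h_{i-1}}{h_i}+\frac{|\theta_{i+1}|}{|\theta_i|}.
\end{equation}
By Legendre's theorem, a primitive vector $\ell$ with $0<h(\ell)|\theta_\xi(\ell)|<1/2$ is a convergent.

\section{Two formulae for $\tau(m)$}\label{sec:compact}

For a fraction $\xi$ with denominator $a$ set
\[
\Phi_\xi(m)=\sum_{j=0}^{m-1}\Big(\frac12-\frac1{2a}-\{j\xi\}\Big).
\]
This function has period $a$, and we extend it periodically to $\Z$. Put $m_0=(N+1)/2$. Summing \eqref{eq:Delta} gives
\begin{equation}\label{eq:tauPhi}
\tau(m)=\frac{(m-m_0)^2-m_0^2}{2\alpha}+\sum_a\Phi_{\xi_a}(m).
\end{equation}

The exact formula is a variant of \cite[Proposition 3.1]{BN}.

\begin{lemma}\label{lem:F}
$F(m)=\kappa-2\tau(m)$. In particular $d(\Sigma)=\max_{m\in\Z}F(m)$.
\end{lemma}

\begin{proof}
Since $\hat a\omega_a\equiv-1\bmod a$, Lemma 3.4 of \cite{BN} states that
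\[
\sum_{j=0}^{m-1}\saw{\frac{j\omega_a}a}=-\frac12\saw{\frac{m\omega_a}a}-s\big(\hat a,a\,;\tfrac ma,0\big)+s(\hat a,a).
\]
For $1\le m\le a$ the left hand side is $\Phi_{\xi_a}(m)-\frac12+\frac m{2a}$. Therefore, for all $m$,
\[
\Phi_{\xi_a}(m)=\frac{1-\varepsilon_a(m)}4+\frac{\{m\xi_a\}-\{m/a\}}2-s\big(\hat a,a\,;\tfrac ma,0\big)+s(\hat a,a).
\]
Moreover $s(\omega_a,a)=-s(\hat a,a)$, so
\[
\kappa+\frac{m_0^2}\alpha=\frac74+\sum_a\Big(3s(\hat a,a)-\frac1{2a}\Big).
\]
Substituting both identities into \eqref{eq:tauPhi} gives \eqref{eq:F}.
\end{proof}

The approximate formula is of a classical type, cf.\ \cite{Os,Kn}.

\begin{lemma}\label{lem:approx}
With the notation of Section~\ref{sec:prelim}, for all $m\in\Z$,
\[
\Phi_\xi(m)=\sum_{i=0}^{l-1}\frac{\psi(m\theta_i)}{2h_i\theta_i}+O(l),\qquad
\Phi_{-\xi}(m)=-\Phi_\xi(m)+O(1).
\]
\end{lemma}

\begin{proof}
By periodicity we may assume $0<m<a$. Then $\Phi_\xi(m)+\Phi_{-\xi}(m)=1-m/a$, which proves the second claim.

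Put $G_x(t)=\sum_{0\le j<t}(\frac12-\{jx\})$, so that $\Phi_\xi(m)=G_\xi(m)+O(1)$. Let $x\in(0,1)$ be rational, and let $t>0$ be less than its denominator. Set $J=\lceil t\rceil$ and $J'=\lceil tx\rceil$. We count the lattice points of $[0,t)\times[0,tx)$ on each side of the line of slope $x$ through the origin. Only the origin lies on the line, so
\[
\sum_{j=0}^{J-1}(\lfloor jx\rfloor+1)+\sum_{j=0}^{J'-1}(\lfloor j/x\rfloor+1)=JJ'+1 .
\]
With $y=J'-xJ=\{-tx\}+O(x)$ this reads
\[
G_x(t)+G_{1/x}(tx)=1-\frac y2+\frac{y(1-y)}{2x}=\frac{\psi(tx)}{2x}+O(1).
\]
We apply this to $x_i=|\theta_i/\theta_{i-1}|$ and $t_i=m|\theta_{i-1}|$, for $0\le i<l$. The denominator of $x_i$ is $a|\theta_{i-1}|>t_i$. Also $\{1/x_i\}=x_{i+1}$ and $t_ix_i=t_{i+1}$. By \eqref{eq:cf}, $1/x_i=1/(h_i|\theta_i|)+O(1)$. Since $t_l<1$, the alternating sum of these $l$ relations gives the first claim.
\end{proof}

\section{Extrema of the function $\tau(m)$}\label{sec:extrema}

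Let $I$ be the set of integers in $\big((\delta-1)r-pq,\ (\delta-1)r\big]$. This is the critical strip of \cite{SYZ}, and part (a) below is due to its authors. We include the short proof.

\begin{proposition}\label{prop:strip}
(a) The minimum of $\tau$ is attained in $I$.

(b) For $j\in I$ one has $\Delta_j=\chi(jk)$.
\end{proposition}

\begin{proof}
(a) Since $pq\xi_r\equiv1/r$, formula \eqref{eq:Delta} gives $\Delta_j-\Delta_{j-pq}=\varepsilon_r(j)$. Hence $\tau(m)-\tau(m-pq)-\lceil m/r\rceil$ is constant. By \eqref{eq:sym}, the difference $\tau(m)-\tau(m-pq)$ changes sign when $m$ is replaced by $N+1+pq-m=(2\delta-1)r+1-m$. This determines the constant:
\[
\tau(m)-\tau(m-pq)=\lceil m/r\rceil-\delta .
\]
The right hand side is negative exactly for $m\le(\delta-1)r$. So on each residue class modulo $pq$, the minimum of $\tau$ is attained in $I$.

(b) Let $\rho(n)$ be the unique number $xp+yq\equiv n\bmod pq$ with $0\le x<q$ and $0\le y<p$. For $0\le n<pq$ we have $\rho(n)=n$ if $n\in\Spq$, and $\rho(n)=n+pq$ otherwise.

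Multiplying $\sum_a\xi_a\equiv1/\alpha$ by $r$ shows that $\xi_p+\xi_q\equiv k/(pq)$. Hence $pq(\{j\xi_p\}+\{j\xi_q\})=\rho(jk)$, and \eqref{eq:Delta} becomes
\[
pq\,\Delta_j=pq+n_j-\rho(jk),\qquad n_j:=j/r-pq\{j\xi_r\}.
\]
In particular $n_j$ is an integer congruent to $jk$ modulo $pq$. For $j\in I$,
\[
\delta-1\ \ge\ n_j\ >\ \delta-1-\frac{pq}r-pq\Big(1-\frac1r\Big)=\delta-1-pq .
\]
Let $n\in[0,pq)$ be the residue of $jk$. Then $n_j=n$ if $n<\delta$, and $n_j=n-pq$ if $n\ge\delta$. Comparing with $\rho(n)$ gives $\Delta_j=\chi(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Define $\sigma\colon\Z\to\Z$ by $\sigma(0)=0$ and $\sigma(v)-\sigma(v-1)=\chi(\delta-1-vk)$. The semigroup $\Spq$ has $\delta$ gaps, all less than $pq$, so $\chi$ sums to zero over a period. Thus $\sigma$ has period $pq$. By Lemma~\ref{lem:F} and Proposition~\ref{prop:strip},
\[
F\big((\delta-1)r-u\big)=F\big((\delta-1)r\big)+2\sigma(u)\qquad(0\le u<pq),
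\]
and $d(\Sigma)$ is the largest of these numbers. We have $u_{t+|k|}=u_t+pq$, and $0\le u_t<pq$ for $0\le t<|k|$. It remains to show that $\sigma$ attains its maximum at some $u_t$ with $t\in\Z$.

The condition $u_{t-1}<v\le u_t$ means that $c+(t-1)pq<v|k|\le c+tpq$. Let $v$ increase through this range.
\begin{itemize}
\item If $k>0$, then $\delta-1-vk+tpq$ decreases within $[0,pq)$.
\item If $k<0$, then $\delta-1-vk-(t-1)pq$ increases within $[\delta,\delta+pq)$.
\end{itemize}
Now $\chi\le0$ on $[\delta,pq)$, while $\chi\ge0$ on $[0,\delta)$ and on $[pq,pq+\delta)$. So in both cases $\sigma$ is first nonincreasing and then nondecreasing on $[u_{t-1},u_t]$. Its maximum on this interval is attained at an endpoint.
\end{proof}

\section{Proof of Theorem~\ref{thm:euclid}}\label{sec:euclid}

We must find the largest partial sum of the sequence $\chi(\delta-1-vk)$, $1\le v\le pq$. We may assume $|k|<pq$. To a finite sequence of integers attach the pair $(S,M)$, where $S$ is its sum and $M$ is its largest partial sum, the empty one included. Concatenation corresponds to the associative product
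\[
(S,M)(S',M')=(S+S',\max\{M,S+M'\}).
\]
For $j\ge1$ one has $(S,M)^j=(jS,\,M+(j-1)\max\{S,0\})$, so a power costs $O(1)$ operations.

Let $f$ be a function from $\Z/n=\{0,\dots,n-1\}$ to such pairs, and let $e$ be prime to $n$. Put
\[
\Pi(n,e,f)=f(0)f(e)f(2e)\cdots f((n-1)e).
\]
We say that $f$ has $E$ pieces if $\{0,\dots,n-1\}$ is a union of $E$ intervals on which $f$ is constant.

Write $\rho(\delta-1-vk)=xp+yq$ as in Section~\ref{sec:extrema}. Then $\chi(\delta-1-vk)$ is $1$ if $xp+yq<\delta$, is $-1$ if $xp+yq\ge pq+\delta$, and is $0$ otherwise. For fixed $y$ this is a function of $x$ with at most three pieces. Replacing $v$ by $v+p$ fixes $y$ and replaces $x$ by $x-k$ modulo $q$. So if we cut our sequence into $q$ blocks of length $p$, its pair becomes $\Pi(q,-k,f)$. Here $f$ has at most $3p+1$ pieces, and is found in $O(p^2)$ operations.

We evaluate $\Pi(n,e,f)$, for $0<e<n$, by the usual induction for rotations of a circle. If $e>n/2$, we first replace $e$ by $n-e$ and $f(x)$ by $f(-x)$. This keeps $\Pi$ and adds at most one piece. Next, for $0\le x<e$, put
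\[
f'(x)=f(x)f(x+e)\cdots f(x+je),
\]
where $j$ is maximal with $x+je<n$. The orbit of $x$ returns to $[0,e)$ at the residue of $x-n$ modulo $e$. Therefore
\begin{equation}
\Pi(n,e,f)=\Pi(e,\,-n\bmod e,\,f').
\end{equation}

Suppose that $f$ has $E$ pieces. The function $f'$ can jump only at the residues modulo $e$ of $n$ and of the left endpoints of these pieces. So $f'$ has at most $E+1$ pieces, and each of its values is a product of at most $E$ powers. Thus one step costs $O(E^2)$ operations.

After at most $\log_2q$ steps the modulus is $1$, and then $\Pi=f(0)$. Throughout, $E=O(p+\log q)$ and all integers have $O(\log pq)$ digits. This proves the bound. Finally, $k$ and $F((\delta-1)r)$ are computable in time polynomial in $\log\alpha$ by \cite{Kn}, and we may order $p,q,r$ so that $p$ is the smallest.\qed

\section{Fractions with small partial quotients}\label{sec:small}

The next statement will control the $r$--fibre. The proof is the standard averaging argument for good lattice points, made deterministic by conditional expectations. For related digit--by--digit constructions see \cite{KO}.

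\begin{proposition}\label{prop:good}
There is an absolute constant $C$ with the following property. Let $Q>1$ be odd, let $A$ be a divisor of $Q$ prime to $Q/A$, and let $c$ be a unit modulo $A$. Let $p=2^\nu Q$ with $2^\nu\ge Q^4$. Then in time polynomial in $\log p$ one can find $\mu\equiv c\bmod A$ such that all nonzero integers $b,b'$ with $b'\equiv(1+p\mu)b\bmod Ap^2$ satisfy
\[
|bb'|\ge \frac{Ap^2}{C\log p}.
\]
\end{proposition}

\begin{proof}
Put $R=AQ$ and $L=Ap=2^\nu R$; note that $2^\nu\ge R^2$. Put $X=L/Y$, where $Y$ is an integer of size $C_1\log p$ and $C_1$ is a large constant. Call a unit $\mu$ modulo $L$ \emph{good} if $|bg|\ge X$ for all nonzero $b,g$ with $g\equiv\mu b\bmod L$.

\smallskip
\noindent\textbf{Step 1.} \emph{It suffices to find $\mu\equiv c\bmod A$ such that $\mu$ and $\mu'=\mu-pc^2$ are good.}

Let $b,b'$ be as in the statement, and suppose first that $|b|\le|b'|$. Then $b'=b+pg$, with $g\equiv\mu b\bmod L$ and $|g|\le2|b'|/p$. If $g\ne0$, then $|bb'|\ge pX/2=Ap^2/(2Y)$. If $g=0$, then $L\mid b$ and $|bb'|\ge L^2\ge Ap^2$.

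Since $A\mid p$, the inverse of $1+p\mu$ modulo $Ap^2$ is $1-p\mu+p^2\mu^2\equiv1-p\mu'$. So the case $|b'|\le|b|$ follows in the same way, using $-\mu'$, which is good together with $\mu'$.

\smallskip
\noindent\textbf{Step 2.} \emph{Existence.}

Fix $\mu$ modulo $R$ so that $\mu\equiv c\bmod A$ and $\mu\equiv1\bmod Q/A$. Choose $\mu$ modulo $2^\nu$ uniformly at random among the odd classes. Let $\Omega$ be the set of pairs $(b,g)$ such that $2^i\le b<2^{i+1}$ and $0<|g|<X/2^i$ for some $i\ge0$. It contains all pairs with $b>0$ and $0<|bg|<X$, and its elements satisfy $|bg|<2X$. Let $Z(\mu)$ count the pairs in $\Omega$ with $g\equiv\mu b\bmod L$. If $Z(\mu)=0$, then $\mu$ is good.

A counted pair cannot have $2^\nu\mid b$, since then $2^\nu\mid g$ and $|bg|\ge4^\nu\ge L\ge 2X$. So it has the form $2^v(b_1,g_1)$, where $v<\nu$, the integers $b_1,g_1$ are odd, and $g_1\equiv\mu b_1\bmod R$. A given pair of this form is counted with probability $2^{v+1-\nu}$.

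We have $|b_1g_1|<X_v:=2X/4^v$, so one of $b_1,|g_1|$ is less than $\sqrt{X_v}$. Each of $b_1,g_1$ determines the other modulo $R$. Hence the number of such pairs is
\[
O\Big(\sum_{1\le j\le\sqrt{X_v}}\Big(\frac{X_v}{jR}+1\Big)\Big)=O\Big(\frac{X_v\log p}R+\sqrt{X_v}\Big).
\]
Summing over $v$, the expectation of $Z(\mu)$ is
\[
O\Big(\frac{\log p}Y+\nu\sqrt{\frac R{2^\nu Y}}\,\Big)=O\Big(\frac{\log p}Y+\frac1{\sqrt Y}\Big),
\]
which is less than $1/2$ if $C_1$ is large. The same holds for $\mu'$, because $\mu'\equiv\mu\bmod 2^\nu$ and $\mu'$ is a fixed unit modulo $R$. So the expectation of $Z(\mu)+Z(\mu')$ is less than $1$.

\smallskip
\noindent\textbf{Step 3.} \emph{The algorithm.}

Given $\mu$ modulo $2^j$, where $1\le j\le\nu$, the conditional expectation of $Z(\mu)$ is $\sum_{v<\nu}2^{-\max\{0,\nu-v-j\}}Z_v$. Here $Z_v$ counts the pairs of odd integers $(b_1,g_1)$ with
\[
2^v(b_1,g_1)\in\Omega,\qquad g_1\equiv\mu b_1\bmod 2^{\min\{j,\nu-v\}}R .
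\]
This is the number of points of a coset of a plane lattice in $O(\log p)$ disjoint rectangles, so it is computable in polynomial time \cite{Bar}. The same applies to $Z(\mu')$. We choose the binary digits of $\mu$ one at a time, keeping the conditional expectation of $Z(\mu)+Z(\mu')$ below $1$. At the end this integer is $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

The problem is in NP: by Lemma~\ref{lem:F} and Proposition~\ref{prop:strip}, an integer $m\in I$ with $F(m)\ge d_0$ is a certificate. For hardness we reduce from 3--SAT, with three distinct variables in each clause.

\subsection{From a Boolean formula to one congruence.}
Take unknowns with values $\pm1$: one for each variable, two for each clause, and one further unknown $z^*$. To a clause with literals $l_1,l_2,l_3$ and its own unknowns $z',z''$ attach the equation
\[
l_1+l_2+l_3=z^*+z'+z'',
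\]
where a literal is an unknown or its negative. Changing all signs if necessary, we may assume $z^*=1$. Then $z',z''$ can be chosen to solve the equation exactly when some $l_i$ equals $1$. So the formula is satisfiable if and only if this system has a solution. We write the system as
\begin{equation}\label{eq:system}
\sum_{i=1}^n\gamma_{ji}z_i=0\ \ \text{for all } j,\qquad z_i\in\{1,-1\}.
\end{equation}
There are fewer than $n$ equations, and each has six nonzero coefficients $\gamma_{ji}=\pm1$. By adding unused unknowns we may assume that $n$ exceeds any given constant.

Put $T=n^4$. Choose distinct primes in $[7,n^2]$: a prime $M_j$ for each equation and a prime $\pi_i$ for each unknown. Let $B_i$ be the product of the $M_j$ with $\gamma_{ji}\ne0$, and let $D_i$ be the least power of $\pi_i$ with $D_i\ge TB_i$. Set
\[
A_i=B_iD_i,\qquad Q=\prod_jM_j\prod_iD_i,\qquad H_0=\sum_i\frac{D_i}{8B_i}.
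\]
Then $H_0\le n^7/8$ and $Q\ge T^n$. Since $\sum_i\log B_i=O(n\log n)$, we also have $\log Q=O(n\log n)$.

Let $\bar D_{ij}$ be an inverse of $D_i$ modulo $M_j$. Define a unit $c_i$ modulo $A_i$ by
\[
\frac{c_i}{A_i}\equiv2\Big(\frac1{D_i}+\sum_j\frac{\gamma_{ji}\bar D_{ij}}{M_j}\Big)\bmod1 .
\]

\begin{lemma}\label{lem:cong}
Let $b_1,\dots,b_n$ be integers. Then $\sum_ib_ic_i/A_i$ is an integer if and only if $2b_i-A_i=z_iD_i$ for odd integers $z_i$ such that $\sum_i\gamma_{ji}z_i\equiv0\bmod M_j$ for all $j$.
\end{lemma}

\begin{proof}
Modulo $1$ the sum is $\sum_i(2b_i-A_i)\big(1/D_i+\sum_j\gamma_{ji}\bar D_{ij}/M_j\big)$. The numbers $D_i$ and $M_j$ are pairwise coprime, so the sum is integral exactly when the part with each of these denominators is. The $z_i$ are odd because the $A_i$ are.
\end{proof}

\subsection{The Brieskorn sphere.}
Let $p=2^\nu Q$, where $\nu$ is minimal with $2^\nu\ge Q^4$. Let $\mu_i\equiv c_i\bmod A_i$ be given by Proposition~\ref{prop:good}. We shall choose integers $a_0,\dots,a_n\in[3p^2,5p^2)$ and put
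\[
\xi=[0;a_0,A_1,a_1,A_2,\dots,A_n,a_n].
\]
Let $q$ be the denominator of $\xi$, and write $\theta=\theta_\xi$. The convergents of $\xi$ are $v_0,w_1,v_1,\dots,v_n,w_{n+1}$, where
\[
w_0=(0,1),\quad v_0=(1,0),\quad w_{i+1}=w_i+a_iv_i,\quad v_i=v_{i-1}+A_iw_i .
\]
Here $\theta(v_i)>0$, and $\theta(w_i)<0$ for $i\le n$. Also $h(w_{n+1})=q$ and $\theta(v_n)=1/q$.

For $\ell=(h,g)$ put $\lambda(\ell)=h+pg$ and $\tilde\ell=(ph,h+pg)$. We choose the $a_i\in[3p^2,4p^2)$ successively so that
\begin{equation}\label{eq:choice}
\lambda(w_i)\equiv\frac{p\mu_i}{A_i}\lambda(v_{i-1})\ \ (1\le i\le n),\qquad
\lambda(w_{n+1})\equiv-\lambda(v_n)\pmod{p^2}.
\end{equation}
This is possible: by induction $\lambda(v_i)\equiv(1+p\mu_i)\lambda(v_{i-1})\equiv1\bmod p$, so each $\lambda(v_i)$ is a unit modulo $p^2$. Reducing modulo $p$ we get
\begin{equation}\label{eq:modp}
h(v_i)\equiv1,\qquad h(w_i)\equiv\frac{pc_i}{A_i}\ \ (1\le i\le n),\qquad q\equiv-1\pmod p .
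\end{equation}
If $p^2\mid\lambda(\ell)$, then $\tilde\ell\in p^2\Z^2$. So \eqref{eq:choice} gives
\begin{equation}\label{eq:tilde}
\tilde v_i-(1+p\mu_i)\tilde v_{i-1}\in A_ip^2\Z^2,\qquad \tilde v_n+\tilde w_{n+1}=p^2(r,r'),
\end{equation}
where the second relation defines integers $r$ and $r'$. Thus $pr=q+h(v_n)$. It follows that $p<r<q$ and $q^2<\alpha<2q^2$, where $\alpha=pqr$.

Put $\eta=r'/r$. We have $\theta_{\xi+1/p}(\tilde\ell)=p\,\theta(\ell)$ for all $\ell$. Applying this to the second relation in \eqref{eq:tilde} gives
\begin{equation}\label{eq:sum}
\frac1p+\xi-\eta=\frac1{pqr}.
\end{equation}
Multiplying by $pqr$ we see that $p,q,r$ are pairwise coprime, and that $\Sigma=\Sigma(p,q,r)$ has $\xi_p=1/p$, $\xi_q=\xi$ and $\xi_r=1-\eta$.

We also see that $qr\equiv1\bmod p$, so $r\equiv-1\bmod p$. Adding $p^2$ to $a_n$ preserves \eqref{eq:choice} and adds to $r$ the number $ph(v_n)$, an odd multiple of $p$. So we may assume that $r\equiv-1\bmod 2p$. Then $f=(pr-p-r-1)/2$ satisfies
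\begin{equation}\label{eq:centre}
p\mid f,\qquad m_0=fq-\frac{h(v_n)-1}2 .
\end{equation}
The whole construction takes time polynomial in $n$, and
\begin{equation}\label{eq:size}
n\le\log p=O(n\log n),\qquad\log\alpha=O(n^2\log n).
\end{equation}

\subsection{The third fibre.}
Put $V_{-1}=(1,0)$, and $V_i=\tilde v_i$ for $0\le i\le n$. Set $W_i=1/\big(h(V_i)\theta_\eta(V_i)\big)$.

\begin{lemma}\label{lem:third}
The vectors $V_{-1},\dots,V_n$ are convergents of $\eta$. One has $0<W_{-1}<p$, and for $i\ge0$
\begin{equation}\label{eq:thetaV}
\tfrac12p\,\theta(v_i)\le\theta_\eta(V_i)\le p\,\theta(v_i),\qquad W_i\ge3.
\end{equation}
Every other convergent $\ell$ with $\theta_\eta(\ell)\ne0$ satisfies $1/\big(h(\ell)|\theta_\eta(\ell)|\big)=O(\log p)$.
\end{lemma}

\begin{proof}
Let $i\ge0$. By \eqref{eq:sum},
\begin{equation}\label{eq:thetaeta}
\theta_\eta(V_i)=p\,\theta(v_i)-p\,h(v_i)/\alpha .
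\end{equation}
Moreover $h(v_i)/\alpha\le1/(2q)\le\theta(v_i)/2$. This gives the bounds on $\theta_\eta(V_i)$, and \eqref{eq:cf} then gives $1/W_i\le p^2/a_i\le1/3$. The vector $V_i$ is primitive, because $v_i$ is primitive and $h(v_i)$ is prime to $p$. By Legendre's theorem it is a convergent.

Since $V_0=(p,1)$ and $\theta_\eta(V_0)>0$, we have $W_{-1}=1/\eta<p$. By \eqref{eq:thetaeta}, $\theta_\eta(V_n)=1/r$, so $V_n$ is the last convergent with $\theta_\eta\ne0$.

Any other convergent $\ell$ with $\theta_\eta(\ell)\ne0$ therefore lies strictly between $V_{i-1}$ and $V_i$, for some $0\le i\le n$. Put
\[
b=\det(\ell,V_{i-1}),\qquad b'=\det(\ell,V_i),\qquad N_i=|\det(V_{i-1},V_i)|.
\]
Then $bb'\ne0$, $N_0=1$, and $N_i=A_ip^2$ for $i\ge1$. We have $|bb'|\ge N_i/O(\log p)$. This is trivial for $i=0$, and for $i\ge1$ it follows from \eqref{eq:tilde} and Proposition~\ref{prop:good}.

On the other hand, the monotonicity of $h$ and $|\theta_\eta|$ along the convergents gives
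\[
|b|\le2h(\ell)\theta_\eta(V_{i-1}),\qquad|b'|\le2h(V_i)|\theta_\eta(\ell)| .
\]
Since $h(V_i)\ge2h(V_{i-1})$, we also have $N_i\ge\frac12h(V_i)\theta_\eta(V_{i-1})$. Hence $|bb'|\le8N_i\,h(\ell)|\theta_\eta(\ell)|$, which proves the last claim.
\end{proof}

Note that $\Phi_{1/p}(m)=\frac p2\psi(m/p)$. We apply Lemma~\ref{lem:approx} to $\xi$ and to $-\eta$, using \eqref{eq:cf} for the former and Lemma~\ref{lem:third} for the latter. The total error is $O(\log p\,\log\alpha)$. So \eqref{eq:tauPhi} and \eqref{eq:size} give, for all $m\in\Z$,
\begin{equation}\label{eq:tauH}
\tau(m)=\tau_*+H(m)+O(n^3\log^2n).
\end{equation}
Here $\tau_*=-m_0^2/(2\alpha)-\frac18\sum_iA_i-\frac18\sum_iW_i$, and
\begin{multline*}
H(m)=\frac{(m-m_0)^2}{2\alpha}+\frac p2\,\psi\Big(\frac mp\Big)+\sum_{i=0}^n\frac{a_i}2\,\psi\big(m\theta(v_i)\big)\\
+\sum_{i=1}^n\frac{A_i}2\nint{m\theta(w_i)-\tfrac12}^2+\sum_{i=-1}^n\frac{W_i}2\nint{m\theta_\eta(V_i)-\tfrac12}^2 .
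\end{multline*}
Every term of $H$ is nonnegative.

\subsection{The minimum of $H$.}

\begin{lemma}\label{lem:yes}
If \eqref{eq:system} has a solution, then $H(m)\le H_0+O(n)$ for some $m$.
\end{lemma}

\begin{proof}
Given a solution, put $b_i=(A_i+z_iD_i)/2\in[0,A_i]$ and
\[
m=fq-\sum_{i=1}^nb_ih(w_i).
\]
The recursion for the convergents gives, for $0\le j\le n$,
\begin{equation}\label{eq:tails}
\sum_{1\le i\le j}A_ih(w_i)<h(v_j),\qquad\sum_{j<i\le n}A_i|\theta(w_i)|<\theta(v_j).
\end{equation}
By \eqref{eq:centre} we get $|m-m_0|<q$, so the first term of $H(m)$ is $O(1)$. By \eqref{eq:modp}, \eqref{eq:centre} and Lemma~\ref{lem:cong} we have $p\mid m$, so the second term vanishes.

For all $\ell,\ell'\in\Z^2$, the numbers $q\theta(\ell)$ and $h(\ell')\theta(\ell)-h(\ell)\theta(\ell')$ are integers. Hence, for any $\ell$ and $j$,
\[
m\theta(\ell)\equiv-\theta(\ell)\sum_{i\le j}b_ih(w_i)-h(\ell)\sum_{i>j}b_i\theta(w_i)\bmod1 .
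\]
Taking $\ell=v_j$ and using \eqref{eq:tails}, we obtain
\begin{equation}\label{eq:vj}
\nint{m\theta(v_j)}\le2h(v_j)\theta(v_j)\le2/a_j .
\end{equation}
So the first sum in $H(m)$ is $O(n)$.

Now take $\ell=w_j$. The terms with $i\ne j$ contribute at most
\[
h(v_{j-1})|\theta(w_j)|+h(w_j)\theta(v_j)\le1/a_{j-1}+1/a_j=O(p^{-2}).
\]
By \eqref{eq:cf}, $1/\big(h(w_j)|\theta(w_j)|\big)=A_j+O(p^{-2})$. Thus $m\theta(w_j)\equiv b_j/A_j+O(p^{-2})$. Since $|b_j/A_j-\frac12|=D_j/(2A_j)$, the second sum in $H(m)$ is $H_0+O(n)$.

For the last sum, note that $|m-m_0|<q$ implies
\[
\frac m\alpha=\frac12-\frac1{2p}+O\Big(\frac1r\Big).
\]
By \eqref{eq:sum}, $m\eta=m\theta(v_0)+m/p-m/\alpha$. Hence $\nint{m\eta-\frac12}=O(1/p)$, and the term with $i=-1$ is $O(1)$.

Let $i\ge0$. As $p$ is even and $h(v_i)$ is odd, $p\,h(v_i)\big(\frac12-\frac1{2p}\big)\equiv\frac12\bmod1$. Therefore \eqref{eq:thetaeta} and \eqref{eq:vj} give
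\[
\nint{m\theta_\eta(V_i)-\tfrac12}=O\big(h(V_i)\theta(v_i)+h(V_i)/r\big)=O(1/W_i),
\]
where the last step uses \eqref{eq:thetaV} and $\theta_\eta(V_i)\ge1/r$. So each term of the last sum is $O(1)$.
\end{proof}

\begin{lemma}\label{lem:no}
If $H(m)\le H_0+T/2$ for some $m$, then \eqref{eq:system} has a solution.
\end{lemma}

\begin{proof}
Every term of $H(m)$ is at most $n^7$. Write $m\theta(v_i)=x_i+\epsilon_i$, with $x_i\in\Z$ and $|\epsilon_i|\le\frac12$. From $\psi(x)\ge\frac12\nint x$, $\alpha<2q^2$, $\theta(v_n)=1/q$ and \eqref{eq:centre} we obtain
\begin{equation}\label{eq:small}
a_i|\epsilon_i|\le4n^7,\qquad p\nint{m/p}\le4n^7,\qquad x_n=f+O(n^4).
\end{equation}
For $1\le i\le n$ write $x_i-x_{i-1}=A_iy_i+b_i$, with integers $y_i$ and $0\le b_i<A_i$. Since $A_iw_i=v_i-v_{i-1}$,
\begin{equation}\label{eq:wi}
m\theta(w_i)=y_i+\frac{b_i+\epsilon_i-\epsilon_{i-1}}{A_i}.
\end{equation}
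Put also $y_0=m\theta(w_0)=-m$ and $y_{n+1}=m\theta(w_{n+1})=0$. Then $m\theta(w_i)=y_i+O(1)$ for $0\le i\le n+1$. Since $w_{i+1}=w_i+a_iv_i$, the integers $f_i=y_{i+1}-y_i-a_ix_i$ satisfy
\[
f_i=a_i\epsilon_i+O(1)=O(n^7)\qquad(0\le i\le n).
\]

Set $J_i=h(v_i)y_i-h(w_i)x_i$ and $J_i'=h(v_i)y_{i+1}-h(w_{i+1})x_i$. Then
\[
J_0=-m,\quad J_i'-J_i=f_ih(v_i),\quad J_i-J'_{i-1}=-b_ih(w_i),\quad J_n'=-qx_n .
\]
Adding these relations, we find
\[
m=qx_n+\sum_{i=0}^nf_ih(v_i)-\sum_{i=1}^nb_ih(w_i).
\]
We reduce this modulo $p$, using \eqref{eq:modp}, \eqref{eq:small} and $p\mid f$. The result is
\[
\Big\|\sum_i\frac{b_ic_i}{A_i}\Big\|=O\Big(\frac{n^8}p\Big)<\frac1Q .
\]
The sum lies in $\frac1Q\Z$, so it is an integer. By Lemma~\ref{lem:cong}, $2b_i-A_i=z_iD_i$, where the $z_i$ are odd and $\sum_i\gamma_{ji}z_i\equiv0\bmod M_j$ for all $j$.

As $0\le b_i<A_i$, we have $\nint{b_i/A_i-\frac12}=|z_i|D_i/(2A_i)$. So \eqref{eq:small} and \eqref{eq:wi} give
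\[
H(m)\ \ge\ \sum_i\frac{z_i^2D_i}{8B_i}-O(n).
\]
If some $|z_i|\ge3$, the right hand side is at least $H_0+T-O(n)$, contrary to the assumption. Thus all $z_i=\pm1$. Then $|\sum_i\gamma_{ji}z_i|\le6<M_j$, so the congruences are equalities.
\end{proof}

\subsection{End of the proof.}
The error in \eqref{eq:tauH} is $o(T)$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the formula is satisfiable if and only if $\min\tau\le\tau_*+H_0+T/4$. By Proposition~\ref{prop:nem}, this is equivalent to
\[
d(\Sigma(p,q,r))\ \ge\ d_0:=\big\lceil\kappa-2\tau_*-2H_0-T/2\big\rceil .
\]
The integers $p,q,r,d_0$ are computable from the formula in polynomial time. This proves part (a).

The number $n$ is linear in the total number of variables and clauses. By \cite{IPZ}, the Exponential Time Hypothesis implies that satisfiability cannot be decided in time $2^{o(n)}$. By \eqref{eq:size}, $\log p/\log\log p=O(n)$ and $\log qr=n^{O(1)}$. An algorithm as in part (b) would therefore decide satisfiability in time $2^{o(n)}$. This proves part (b).\qed

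\end{document}
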